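# Junction-Local Token Metering Steers Every Dynamic Traffic Equilibrium to an Optimal Assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drivers adapt their routes to traffic signals, and this feedback can destroy the guarantees of a signal policy. Smith's policy P0 was designed to withstand it, but its theory concerns steady-state and day-to-day models. We address the within-day problem, in which queues evolve while trips are under way. We combine P0 with a token meter that limits how fast a waiting time may fall. Each junction observes only its own approaches and a clock, and no money, communication, or admission control is used. We consider arbitrary point-queue networks with many origin-destination pairs, private route costs, and elastic demand. Dynamic equilibria exist, and all of them have bounded delays whenever the demand stays below a point in the interior of the capacity region. The resulting bound on trip costs is explicit, and no control can improve its constant. Under constant demand, the waiting times of every equilibrium converge to the optimal dual prices of the joint routing and signal design problem, and the time-averaged flows converge to its optimal assignments.

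**Index Terms:** Traffic signal control, Dynamic user equilibrium, Nash flows over time, Mechanism design without money

## I. Introduction

Detectors and connected vehicles allow a signalized junction to react to traffic in real time. Drivers, in turn, react to the signals by changing their routes. A signal policy therefore allocates green time and also sets the incentives that determine where green time will be needed. Policies that ignore the second role can waste much of the capacity of a network [1]. This leads to a question that goes back to Smith [2]: can junctions that act on local information alone serve every feasible demand when drivers route selfishly?

Smith's policy P0 gives green to the phases with the largest sum of saturation flow times delay. It maximizes capacity in many steady-state and quasi-dynamic models, although it can fail when queues occupy space [2], [4]. Smith, Liu, and Mounce [3] prove capacity and stability results for day-to-day adjustment, and they pose the extension to time-varying demand on wider classes of networks as a challenge. Max-pressure control [5], [6] does stabilize queues that evolve within the day. However, its traffic version assumes routing probabilities that do not respond to the signals [7], and variants of it lose capacity under route choice [3].

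The standard within-day model of route choice is the dynamic equilibrium with point queues [8], [9]. Its long-term behavior is understood for fixed capacities and a single commodity. Cominetti, Correa, and Olver [10] show that a constant inflow not exceeding the minimum cut leads to a steady state, and they conjecture that queues also stay bounded for time-varying inflow. Larger inflows are treated in [11]. Graf, Ritter, and Vargas Koch [12] recently proved boundedness and convergence with fixed tolls, again for one origin-destination pair. With several pairs, a driver can be delayed by drivers who leave later, so anticipated congestion can create congestion now. To our knowledge, no junction-local policy was known to guarantee bounded delays or convergence in this setting.

Our approach is to let a junction hold vehicles back, so that waiting times fall only slowly and behave like ascending prices. Green time is credited to a bounded wallet, which is the classical token bucket [13]. From [10] we take the dual objective as the measure of progress. As in [12], we measure time at the destination and certify optimality with averaged flows. Summing changes of delay along routes is in the spirit of Bramson's analysis of first-in first-out networks [14].

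### A. Statement of Contributions

This paper makes three contributions.

- We prove that dynamic equilibria exist, on an infinite horizon, for a broad class of token-metered signal policies (Theorem 1).
- We show that a time-invariant rule, under which waiting times never decrease, gives a delay bound that is uniform over all finite demand horizons and all equilibria (Theorem 2). It is a dynamic counterpart of the bicriteria bound of Roughgarden and Tardos [15], and its constant is optimal.
- We give one policy, the same for all networks and demands, that attains this bound asymptotically on an infinite horizon (Theorem 3). Under constant demand it drives every equilibrium to the static optimum (Theorem 4).

These results concern metered versions of P0. We make no claim about P0 without metering.

### B. Notation

The maximum norm is $\|\cdot\|$, the all-ones vector is $\mathbf 1$, and a prime denotes a time derivative. Statements about derivatives hold almost everywhere (a.e.). We use three standard facts about Lipschitz functions $p$ and $s$ with $s$ nondecreasing. First, $(p\circ s)'=p'(s)s'$ a.e., with the product read as zero where $s'=0$. Second, $s'=0$ a.e. on the preimage of a null set. Third, any two Lipschitz functions have equal derivatives a.e. on the set where they agree. The letter $C$ denotes positive constants that depend only on the network data and on the demand bound $r$ introduced below.

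## II. Traffic Model

In this section, we describe the network, the information available to a junction, and the behavior of the drivers.

### A. Signalized Network with Route Choice

The network is empty at time $t=1$. It has the following components.

- *Links:* There is a finite set $E$ of links. A vehicle drives along link $e$ for a time $\tau_e>0$ and then joins a first-in first-out point queue at its stop line.

- *Junctions:* The stop lines are partitioned into junctions. Each junction has finitely many phases, each a nonnegative vector of service rates, and it may share time among them. The set $\mathcal M\subset\mathbb R_{\ge0}^E$ of available service vectors is the product over junctions of the convex hulls of their phases. We write $\sigma(w):=\max_{\mu\in\mathcal M}\mu\cdot w$.

- *Population:* There are finitely many classes $k$, with disjoint, finite, nonempty route sets $\mathcal P_k$. A route $P$ consists of a sequence $(e_1,\dots,e_n)$ of distinct links and a private cost $c_P\ge0$ in units of time. The private cost may represent a toll or a preference. A route with $n=0$ represents not traveling, which makes demand elastic. Set $a_P:=c_P+\sum_{e\in P}\tau_e$ and $\underline a_k:=\min_{P\in\mathcal P_k}a_P$.

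- *Demand:* Class $k$ departs at rate $d_k(\theta)$, which is zero for $\theta<1$. It splits into Borel route flows $f_P\ge0$ with $\sum_{P\in\mathcal P_k}f_P=d_k$. We set $F_P(\theta):=\int_{-\infty}^\theta f_P$.

- *Queues:* Each link has a nondecreasing Lipschitz *cutoff* $h_e(t)\le t$, with $h_e(t)=t$ for $t\le1$. The vehicles that have crossed the stop line by time $t$ are those that reached it by time $h_e(t)$. The waiting time at the head of the queue is $w_e(t):=t-h_e(t)$.

- *Flow propagation:* The latest departure on $P$ that crosses the $i$th stop line by time $t$ is $g_{P,i}(t)$, where
$$g_{P,0}(t):=t,\qquad g_{P,i}(t):=g_{P,i-1}\big(h_{e_i}(t)-\tau_{e_i}\big).$$
The cumulative discharge of link $e$ is $D_e:=\sum_{(P,i):\,e_i=e}F_P\circ g_{P,i}$, and its rate is $b_e:=D_e'$.

- *Wallets:* A measurable service vector $\mu(t)\in\mathcal M$ credits tokens to the links, and each unit of discharged flow spends one token. The balance of link $e$ is a Lipschitz function $y_e\in[0,\beta]$ with $y_e(1)=\beta$ and
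$$y_e'=\mu_e-b_e-z_e,\qquad z_e\ge0,\qquad z_e=0\ \text{ when } y_e<\beta. \tag{1}$$
Thus, on any interval, the discharge exceeds the service by at most $\beta$. The number $\beta>0$ is arbitrary and may be one vehicle or less.

- *Cost:* Let $g_P(t):=g_{P,n}(t-c_P)$ and $\ell_P(\theta):=\inf\{t:g_P(t)\ge\theta\}$. A driver who departs at $\theta$ on $P$ incurs the cost $\ell_P(\theta)-\theta$, which is the experienced travel time plus $c_P$. The least cost available to class $k$ is $\gamma_k(\theta):=\min_{P\in\mathcal P_k}\ell_P(\theta)-\theta$.

### B. Information Structure

A junction observes the cutoffs and wallets of its own links and a common clock. It knows nothing about demands, routes, private costs, or other junctions. A *local policy* is a pair of functions on $\{(t,h):1\le h\le t\}$, a *weight* $\pi$ and a *release speed* $H$. It prescribes, for a.e. $t\ge1$,

$$\mu(t)\in\operatorname*{argmax}_{\mu\in\mathcal M}\sum_e\mu_e\,\pi(t,h_e(t)), \tag{2}$$

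$$0\le h_e'\le H(t,h_e),\qquad h_e'=H(t,h_e)\ \text{ when } y_e>0. \tag{3}$$

The maximization in (2) separates over junctions, and $\pi=t-h$ gives P0. By (3), a cutoff advances at the prescribed speed unless the link has run out of tokens.

**Definition 1.** A trajectory satisfying (1)–(3) is a *dynamic equilibrium* if, for all $k$, all $P\in\mathcal P_k$, and a.e. $\theta$, $f_P(\theta)>0$ implies $\ell_P(\theta)-\theta=\gamma_k(\theta)$.

Let $\bar g_k:=\max_{P\in\mathcal P_k}g_P$. We have $\ell_P(\theta)\le t$ if and only if $\theta\le g_P(t)$. Hence the departure times at which $P$ is not optimal form the set $\bigcup_{t\in\mathbb Q}(g_P(t),\bar g_k(t)]$, and the equilibrium condition is equivalent to

$$F_P\circ g_P=F_P\circ\bar g_k\qquad\text{for all } k \text{ and } P\in\mathcal P_k. \tag{4}$$

### C. Regularity Assumptions

The following assumptions are in force throughout.

**Assumption 1.** There is a vector $r$ with $0\le d_k(\theta)\le r_k$ for all $k$ and $\theta$.

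**Assumption 2.** Every link has a positive service rate in some phase.

**Assumption 3.** The weight $\pi$ is locally Lipschitz. The speed $H$ is continuous, $0\le H\le2$, and $H(t,t)\le1$.

Below the bound $r$, demand may vary arbitrarily in time. Assumption 2 gives $\|w\|\le C\sigma(w)$ for $w\ge0$.

## III. Problem Statement

### A. Capacity

Consider the static problem of choosing routes and green times jointly:

$$\mathrm{OPT}(r):=\min_{x\ge0,\ \mu\in\mathcal M}\ a\cdot x\quad\text{s.t.}\quad\sum_{P\in\mathcal P_k}x_P=r_k\ \ \forall k,\qquad\sum_{P\ni e}x_P\le\mu_e\ \ \forall e. \tag{5}$$

The *capacity region* $\mathcal R$ is the set of $r$ for which (5) is feasible. No control can keep delays bounded for a constant demand outside it. Indeed, if $w$ is bounded, then $\sum_{P\ni e}F_P(T)\le\int_1^T\mu_e+O(1)$. So if $d=r$ at all large times, every limit point of $F(T)/T$ is feasible for (5). When every class has the option of not traveling, $\mathcal R$ is the whole nonnegative orthant.

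### B. Efficiency

Let $\mathcal X^\star$ be the set of optimal assignments $x$ in (5). For $w\ge0$, define

$$J_k(w):=\min_{P\in\mathcal P_k}\Big(a_P+\sum_{e\in P}w_e\Big),\qquad\Phi(w):=\sum_kr_kJ_k(w)-\sigma(w).$$

The function $\Phi$ is the dual objective of (5). For $r\in\mathcal R$ its maximum is $\mathrm{OPT}(r)$, and we denote its set of maximizers by $\mathcal W^\star$. By complementary slackness, optimal primal-dual pairs are exactly the steady-state Wardrop equilibria consistent with P0. Waiting serves as the price here, so it is not counted in the objective of (5). It is counted in the trip costs $\gamma_k$, which we bound separately.

For $\varepsilon\ge0$ with $(1+\varepsilon)r\in\mathcal R$, define

$$A:=\sum_kr_k\underline a_k,\qquad G_\varepsilon:=\mathrm{OPT}\big((1+\varepsilon)r\big)-(1+\varepsilon)A.$$

Thus $G_\varepsilon$ is the least total detour needed to carry the demand $(1+\varepsilon)r$. Weak duality for this demand reads

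$$\sum_kr_kJ_k(w)-A\le\frac{G_\varepsilon+\sigma(w)}{1+\varepsilon}\qquad\text{for all } w\ge0. \tag{6}$$

### C. Design Problem

**Problem 1.** Find one local policy with the following properties on every network and for every $r$ such that $(1+\varepsilon)r\in\mathcal R$ for some $\varepsilon>0$:

1. a dynamic equilibrium exists;
2. every dynamic equilibrium has bounded waiting times;
3. if $d=r$ at all large times, then in every dynamic equilibrium $w(t)$ approaches $\mathcal W^\star$ and $F(t)/t$ approaches $\mathcal X^\star$.

Section IV establishes properties shared by all local policies. Section V uses them to choose $\pi$ and $H$.

## IV. Descriptive Analysis

**Theorem 1.** For every local policy and every demand satisfying Assumptions 1–3, a dynamic equilibrium exists on $[1,\infty)$.

*Proof.* See Appendix A.

To analyze an equilibrium, we trace each route backward from its destination. For $P=(e_1,\dots,e_n)$, define

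$$s_n(t):=t-c_P,\qquad s_{i-1}(t):=h_{e_i}(s_i(t))-\tau_{e_i},$$

where the dependence on $P$ is omitted. Then $g_P=s_0=g_{P,i}\circ s_i$, and

$$t-g_P=a_P+\sum_iw_{e_i}(s_i),\qquad g_P'=s_i'\prod_{l\le i}h_{e_l}'(s_l). \tag{7}$$

Let $\varphi_P(t):=f_P(g_P(t))$ if $g_P'(t)>0$, and $\varphi_P(t):=0$ otherwise. We call $(T,T^+)$ a *linked pair* if $T=\min_Pg_P(T^+)$.

**Lemma 1.** Every dynamic equilibrium has the following properties.

(a) For a.e. $t\ge1$, $h_e'<H(t,h_e)$ implies $b_e=\mu_e$.

(b) With $p_e(t):=\pi(t,h_e(t))$, we have $\sigma(p)'=\mu\cdot p'$ a.e.

(c) For a.e. $t$, we have $(F_P\circ g_P)'=\varphi_Pg_P'$ and $\sum_{P\in\mathcal P_k}\varphi_P\le r_k$, and $\varphi_P>0$ implies $g_P=\bar g_k$.

(d) For nonnegative Borel functions $\psi_e$ and every linked pair with $T\ge t_0$,
$$\int_{t_0}^T\sum_e\psi_eb_e\,dt\le\int_{t_0}^{T^+}\sum_P\varphi_P\,g_P'\sum_i\psi_{e_i}(s_i)\,dt.$$

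*Proof.* See Appendix B.

> Lemma 1 is an accounting device. Delay beyond what the meter prescribes arises only on a link that uses all of its service. It can be charged to the vehicles crossing at that moment, and these vehicles are on cheapest routes.

## V. Prescriptive Analysis

### A. Finite Demand Horizon

The *ratchet* is the policy $\pi=t-h$, $H=1$. It is P0 with the additional rule that no vehicle waits less than the one ahead of it.

**Theorem 2.** Suppose that the demand vanishes after some finite time. Every dynamic equilibrium under the ratchet has the following properties.

(i) If $(1+\varepsilon)r\in\mathcal R$ with $\varepsilon>0$, then
$$\sup_t\sigma(w(t))\le\frac{G_\varepsilon}{\varepsilon},\qquad\sum_kr_k\sup_\theta\gamma_k(\theta)\le A+\frac{G_\varepsilon}{\varepsilon}.$$

(ii) If $r\in\mathcal R$, possibly on its boundary, then $\sigma(w(t))\le\sqrt{\sigma(\mathbf 1)\,G_0\,t}$ for all $t\ge1$.

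*Proof.* See Appendix C.

> The bounds do not depend on the horizon. For $\varepsilon=1$, the demand-weighted worst trip cost, including all waiting, is at most the optimal static cost of carrying twice the demand. Section VI shows that no control can improve the constant.

### B. Infinite Demand Horizon

The ratchet never forgets past congestion, so it need not reach the optimum. Moreover, on an infinite horizon its analysis bounds the delays at time $T$ only in terms of the delays at time $T^+$. Such a bound does not exclude delays that grow forever.

We resolve both issues by measuring delay on a logarithmic clock and letting it leak. Define

$$\kappa(t):=(4+\log t)^{-1/2},\qquad\lambda(t,x):=\kappa(t)\,x^{1-\kappa(t)}.$$

The *leaky ratchet* is the policy

$$\pi(t,h)=\log\frac th,\qquad H(t,h)=\frac ht\Big(1+\lambda\Big(t,\log\frac th\Big)\Big). \tag{8}$$

Write $\delta_e:=\log(t/h_e)$, $\lambda_e:=\lambda(t,\delta_e)$, and $v:=\sigma(\delta)$. Since $x^{1-\kappa}\le1+x$,

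$$H(t,h_e)\le(1+\kappa)(1+\delta_e)\exp(-\delta_e)\le1+\kappa, \tag{9}$$

so Assumption 3 holds. Define $j_e:=1+\lambda_e-th_e'/h_e\in[0,1+\lambda_e]$. By this definition and Lemma 1(a),

$$t\delta_e'=j_e-\lambda_e,\qquad\mu_ej_e=b_ej_e. \tag{10}$$

> When $w$ is bounded and $t$ is large, $\delta\approx w/t$, and (8) is the ratchet with a slow leak. Because the exponent $1-\kappa$ is close to one, links with comparable delays leak at nearly the same relative rate. Because it is smaller than one, the leak is strong enough to bring $\delta$ down to order $1/t$.

The logarithmic delays satisfy an a priori bound at any load.

**Lemma 2.** There is a constant $C_0$, depending only on the network and $r$, such that $v(t)\le C_0$ for all $t\ge1$ in every dynamic equilibrium under (8).

*Proof.* See Appendix D.

In particular, $g_P(t)\ge t/C$ for large $t$. Hence every large time is the first entry of some linked pair and the second entry of some linked pair. For large $t$, define $\Lambda_P:=\log(t/g_P)$ and $\underline\Lambda_k:=\min_{P\in\mathcal P_k}\Lambda_P$.

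Fix $N\ge1$. A *barrier* for an equilibrium is a nonincreasing Lipschitz function $B:[1,\infty)\to(0,N]$ such that

$$\max\{v,1/t\}\le B,\qquad-tB'\le\tfrac12\lambda(t,B). \tag{11}$$

With a barrier we associate $\eta:=\kappa B^{-\kappa}$ and $\rho(t):=\exp\int_1^t\eta(s)\,ds/s$.

**Lemma 3.** For every dynamic equilibrium under (8), every barrier, every large $t_0$, and every linked pair with $T\ge t_0$,

$$\begin{aligned}\rho(T)v(T)&+\int_{t_0}^T\frac\rho t\sum_e\mu_ej_e^2\,dt+\int_{t_0}^{T^+}\frac{\rho\eta}{t^2}\Big(A+\sum_k\sum_{P\in\mathcal P_k}\varphi_P(a_P-\underline a_k)\Big)dt\\&\le\rho(t_0)v(t_0)+\rho(T^+)\Big(\sum_kr_k\underline\Lambda_k(T^+)+o(1)B(T^+)\Big).\end{aligned} \tag{12}$$

Here $o(1)\to0$ as $t_0\to\infty$, at a rate that depends only on the network, $r$, and $N$.

*Proof.* See Appendix E.

Spare capacity turns (12) into a contraction on barriers. This yields our two main results.

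**Theorem 3.** Let $(1+\varepsilon)r\in\mathcal R$ with $\varepsilon>0$, and let $\zeta>0$. There are $W$ and $t_\zeta$, depending only on the network, $r$, $\varepsilon$, and $\zeta$, with the following property. Every dynamic equilibrium under (8) satisfies $\|w(t)\|\le W$ for all $t$, and

$$\sigma(w(t))\le\frac{G_\varepsilon}\varepsilon+\zeta,\qquad\sum_kr_k\gamma_k(t)\le A+\frac{G_\varepsilon}\varepsilon+\zeta\qquad\text{for all } t\ge t_\zeta.$$

*Proof.* See Appendix F.

**Theorem 4.** Let $(1+\varepsilon)r\in\mathcal R$ with $\varepsilon>0$, and suppose that $d=r$ at all large times. Every dynamic equilibrium under (8) satisfies

$$\operatorname{dist}\big(w(t),\mathcal W^\star\big)\to0,\qquad\operatorname{dist}\big(F(t)/t,\mathcal X^\star\big)\to0\qquad\text{as } t\to\infty.$$

*Proof.* See Appendix G.

> Theorems 1, 3, and 4 show that (8) solves Problem 1. The junctions lead the drivers to an optimum of (5) without knowing the demands or the private costs that define it.

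**Remark 1.** The values of $W$ and $t_\zeta$ given by the proof are very large. If the clock is set to read $t_\zeta$ when traffic begins, the two explicit bounds of Theorem 3 hold from the first vehicle on.

**Remark 2.** A junction with a single phase has fixed capacities. The theorems therefore also give a link-local metering rule under which all multi-commodity Nash flows over time, with or without fixed tolls, are stable and converge to the static optimum.

## VI. Illustrative Application

Consider one class with constant demand $r\in(1,2)$ and two single-link routes with $a=(1,2)$. The routes meet at a junction with phases $(1,0)$ and $(0,2)$, so the longer route has the wider approach. This is the type of network studied in [1], [3]. In any steady state with $w_1<w_2+1$, the second route is unused and the junction carries at most one unit of flow.

The optimum of (5) is $x^\star=(2-r,\,2r-2)$. Both routes and both phases are used, so complementary slackness gives $1+w_1=2+w_2$ and $w_1=2w_2$. By Theorem 4, every equilibrium under (8) has $w(t)\to(2,1)$ and $F(t)/t\to x^\star$. With $1+\varepsilon=2/r$, the delay bound is $G_\varepsilon/\varepsilon=2r/(2-r)$. As $r\downarrow1$, it tends to the true limit $\sigma(2,1)=2$.

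Next, keep $a=(1,2)$, set $r=1$, and give the two links fixed service rates $1-\zeta$ and $\varepsilon+\zeta$, where $0<\zeta<1$. Then $A=1$ and $G_\varepsilon/\varepsilon=1+\zeta/\varepsilon$. Under any control, either drivers keep using the second route or the backlog on the first grows at rate $\zeta$. In both cases trip costs of at least $2$ occur at arbitrarily late times, provided that the demand lasts. Letting $\zeta\to0$ shows that no control can guarantee the cost bound $A+c\,G_\varepsilon/\varepsilon$ with $c<1$.

## VII. Conclusion

We designed a junction-local signal policy that is capacity-maximizing under within-day selfish route choice on arbitrary point-queue networks. Equilibria exist, all of them obey an explicit delay bound, and all of them approach the static optimum when demand is constant. The design rests on limiting how fast waiting times may fall. The policy sometimes holds vehicles when green time is available. The analysis also assumes unlimited queue storage, exactly optimal route choice, and a pointwise bound on demand, and we leave the relaxation of these assumptions open.

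## Appendix

### A. Proof of Theorem 1

Let $\mathcal F$ be the set of families $(F_P)$ of nondecreasing functions that vanish on $(-\infty,1]$ and satisfy $\sum_{P\in\mathcal P_k}F_P(\theta)=\int_{-\infty}^\theta d_k$. This set is nonempty and convex. By Assumption 1, it is compact under locally uniform convergence.

First, we regularize the policy. For $n\in\mathbb N$, let

$$H_n(t,h):=\min_{\tilde h\in[1,t]}\big(H(t,\tilde h)+n|h-\tilde h|\big).$$

This function is continuous and $n$-Lipschitz in $h$, and it increases to $H$ locally uniformly. Let $\chi(x):=\min\{1,\max\{0,x\}\}$. With $p_e=\pi(t,h_e)$, let $\mu^n$ be the Euclidean projection of $np$ onto $\mathcal M$. It maximizes $p\cdot\mu-\|\mu\|_2^2/(2n)$, so $p\cdot\mu^n\ge\sigma(p)-C/n$. Given $F\in\mathcal F$, consider

$$h_e'=H_n(t,h_e)\,\chi(ny_e),\qquad K_e'=\mu_e^n\,\chi\big(n(\beta-y_e)\big),\qquad y_e=\beta+K_e-D_e,$$

with $h_e(1)=1$ and $K_e(1)=0$. On the right-hand sides, $h_e$ is clipped to $[1,t]$.

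The value $D_e(t)$ is a Lipschitz function of $h_e(t)$, and this function is determined by $F$ and by the cutoffs up to time $t-\tau_e$. Applying the Picard–Lindelöf theorem on consecutive intervals of length $\min_e\tau_e$ gives a unique global solution. It satisfies $h_e\le t$ because $H_n(t,t)\le1$. It also satisfies $0\le y_e\le\beta$, because discharge stops when $y_e\le0$ and crediting stops when $y_e\ge\beta$.

The functions $h$, $K$, and $y$ have Lipschitz constants independent of $F$ and $n$. Along a convergent sequence in $\mathcal F$, every subsequential limit of solutions solves the limiting integral equations. By the Arzelà–Ascoli theorem and uniqueness, the solution depends continuously on $F$.

Second, we find an equilibrium of the regularized system. Let $\Gamma(F)$ be the set of $\tilde F\in\mathcal F$ such that $\tilde F_P\circ g_P=\tilde F_P\circ\bar g_k$ for all $k$ and $P\in\mathcal P_k$, where $g$ is generated by $F$. This set is convex, and $\Gamma$ has a closed graph. The set is nonempty, since each departure time can be assigned to the first route that minimizes $\ell_P(\theta)$. A closed-graph correspondence with nonempty convex values, from a nonempty compact convex subset of a locally convex Hausdorff space to itself, has a fixed point [16]. A fixed point $F^n$ of $\Gamma$ satisfies (4).

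Third, we let $n\to\infty$. Along a subsequence, $F^n$, $h^n$, and $y^n$ converge locally uniformly. Along a further subsequence, $\mu^n$ and $z^n:=\mu^n-(K^n)'$ converge weakly-$*$ to some $\mu\in\mathcal M$ and $z\ge0$. Flow propagation, (4), the balance equation in (1), and the inequalities in (3) pass to the limit. So does $p\cdot\mu^n\ge\sigma(p)-C/n$, which gives (2). On a compact subset of $\{y_e<\beta\}$, we have $z_e^n=0$ for large $n$. On a compact subset of $\{y_e>0\}$, we have $(h_e^n)'=H_n(t,h_e^n)$ for large $n$. These two facts give the remaining conditions in (1) and (3). ∎

### B. Proof of Lemma 1

(a) By (3), $y_e=0$ at a.e. such time. On $\{y_e=0\}$ we have $y_e'=0$ and $z_e=0$ a.e., so (1) gives $b_e=\mu_e$.

(b) By (2), the function $u\mapsto\sigma(p(u))-\mu(t)\cdot p(u)$ is nonnegative and vanishes at $u=t$. Its derivative at $t$ is therefore zero whenever it exists.

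(c) The first identity is the chain rule. If $g_P(t)<\bar g_k(t)$, then $F_P$ is constant on $[g_P(t),\bar g_k(t)]$ by (4), so $F_P\circ g_P$ has right derivative zero at $t$. Hence $\varphi_P=0$ at a.e. such $t$. It follows that $\sum_{P\in\mathcal P_k}\varphi_P(t)\le d_k(\bar g_k(t))\le r_k$.

(d) The left-hand side equals $\sum_{P,i}\int_{t_0}^T\psi_{e_i}\,d(F_P\circ g_{P,i})$. Since $s_i(t_0)\le t_0$ and $s_i(T^+)\ge T$, we may enlarge the interval of integration to $[s_i(t_0),s_i(T^+)]$. The substitution $u=s_i(t)$ and part (c) give the claim. ∎

### C. Proof of Theorem 2

Under the ratchet, $0\le w_e'\le1$. By Lemma 1(a) and (b), $\mu_ew_e'=b_ew_e'$ and $\sigma(w)'=b\cdot w'\le\sum_eb_e$. Total demand is finite, so $w$ increases to a finite limit $w^\infty$.

Write $w_i':=w_{e_i}'(s_i)$. By (7),

$$g_P'(1+w_i')\le s_i'(1-w_i')(1+w_i')\le s_i',\qquad\sum_iw_i's_i'=1-g_P'.$$

Apply Lemma 1(d) with $\psi_e=w_e'(1+w_e')$, $t_0=1$, and $T\to\infty$. Using Lemma 1(c) and $\bar g_k'\le1$, we obtain

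$$\begin{aligned}\sigma(w^\infty)+\int_1^\infty\sum_e\mu_e(w_e')^2\,dt&\le\int_1^\infty\sum_P\varphi_P(1-g_P')\,dt\\&\le\sum_kr_k\int_1^\infty(1-\bar g_k')\,dt=\sum_kr_kJ_k(w^\infty)-A.\end{aligned} \tag{13}$$

The last equality holds because, by (7), $t-\bar g_k(t)$ equals $\underline a_k$ at $t=1$ and tends to $J_k(w^\infty)$.

For (i), combining (13) with (6) gives $\sigma(w^\infty)\le G_\varepsilon/\varepsilon$. Substituting this into (6) gives $\sum_kr_kJ_k(w^\infty)\le A+G_\varepsilon/\varepsilon$. Finally, $\gamma_k(\theta)\le J_k(w^\infty)$ by (7).

For (ii), combining (13) with (6) for $\varepsilon=0$ gives $\int_1^\infty\sum_e\mu_e(w_e')^2\le G_0$. The claim follows by applying the Cauchy–Schwarz inequality to $\sigma(w(t))=\int_1^t\mu\cdot w'$. ∎

### D. Proof of Lemma 2

By the chain rule and (9), $b_e\le Ch_e'\le\psi(\delta_e)$, where $\psi(x):=C(1+x)\exp(-x)$. The function $\Psi(x):=\int_0^x\psi$ is bounded. Let $V:=v-\sum_e\Psi(\delta_e)$. By Lemma 1(b) and (10),

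$$tV'=\sum_e\big(b_e-\psi(\delta_e)\big)j_e+\sum_e\big(\psi(\delta_e)-\mu_e\big)\lambda_e\le\kappa\Big(C-\sum_e\mu_e\delta_e^{1-\kappa}\Big).$$

If $\|\delta\|\ge1$, then $\sum_e\mu_e\delta_e^{1-\kappa}\ge v\|\delta\|^{-\kappa}\ge\|\delta\|^{1/2}/C$, because $\kappa\le1/2$. Hence $V'\le0$ whenever $v$ exceeds a constant. Since $V(1)=0$ and $V\le v\le V+C$, the function $v$ is bounded by a constant. ∎

### E. Proof of Lemma 3

Throughout, $t\ge t_0$, and $o(1)$ has the uniform meaning given in the lemma. For a route $P$, we write $\delta_i$, $\lambda_i$, and $j_i$ for the values on link $e_i$ at time $s_i(t)$. By Lemma 2, $t/C\le s_i\le t$. Hence $\kappa$, all $\lambda_e$, and $\eta B=\lambda(\cdot,B)$ are $o(1)$ on $[g_P(t),\infty)$.

*Step 1: Estimates along a trip.* We have $\Lambda_P=\sum_i\delta_i+R_P$, where

$$R_P:=\log\Big(1+\frac{c_P}{s_n}\Big)+\sum_i\log\Big(1+\frac{\tau_{e_i}}{s_{i-1}}\Big).$$

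From $x/(1+x)\le\log(1+x)\le x$ and $0\le s_i'\le C$, we get

$$\frac{a_P}t\le R_P\le\frac{a_P}{g_P}\le\frac Ct,\qquad|tR_P'|\le\frac Ct. \tag{14}$$

By (10), $\delta_i\le\delta_{e_i}(t)+o(1)\log(t/s_i)\le\delta_{e_i}(t)+o(1)\Lambda_P$. Summing over $i$ and using (11) gives

$$\Lambda_P(t)\le(1+o(1))\Big(\sum_{e\in P}\delta_e(t)+R_P(t)\Big)\le CB(t). \tag{15}$$

The barrier conditions (11) imply $(\rho B)'\ge\rho\eta B/(2t)$ and $t\eta B\ge\kappa t^\kappa\to\infty$. Therefore $\rho B$ is nondecreasing, and

$$\int_{t_0}^{T^+}\frac{\rho\eta B}t\,dt\le2\rho(T^+)B(T^+),\qquad\frac1t=o(1)\,\eta B. \tag{16}$$

We claim that, for $s\in[g_P(t),t]$,

$$\rho(t)\le(1+o(1))\rho(s),\qquad B(s)\le(1+o(1))B(t),\qquad\eta(s)\le(1+o(1))\eta(t). \tag{17}$$

For the first bound, (15) and the monotonicity of $B$ give $\log(\rho(t)/\rho(s))\le C\max_{[s,t]}\eta B=o(1)$. The second bound follows because $\rho B$ is nondecreasing. For the third, note that $0\le\kappa(s)-\kappa(t)\le\kappa(s)^3\Lambda_P/2\le C\kappa(s)^3B(t)$. Since $B\le N$ and $B\log(1/B)\le1$, we have

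$$\frac{\eta(s)}{\eta(t)}\le\frac{\kappa(s)}{\kappa(t)}\,B(t)^{-(\kappa(s)-\kappa(t))}\le1+o(1).$$

Next, $\lambda(t,xB)=\eta B\,x^{1-\kappa}$, and $x^{1-\kappa}\to x$ uniformly on $[0,C]$ as $\kappa\to0$. Since $\delta_e\le CB$, at all times after $t_0/C$ we have

$$|\lambda_e-\eta\delta_e|\le o(1)\,\eta B. \tag{18}$$

Finally, let $\omega_i:=ts_i'/s_i\ge0$. Then $\omega_n=t/s_n$, and (8) gives $\omega_{i-1}\le(1+\lambda_i)(1+\tau_{e_i}/s_{i-1})\,\omega_i$. Hence $\omega_i\le1+o(1)$ for all $i$. Applying (18) at time $s_i$ and then (17), we obtain

$$\lambda_i\omega_i\le\eta(t)\delta_i+o(1)\,\eta(t)B(t). \tag{19}$$

*Step 2: The junction side.* By Lemma 1(b), (10), and (18),

$$(\rho v)'=\frac\rho t\sum_e\mu_e(j_e+\eta\delta_e-\lambda_e)\le\frac\rho t\Big(\sum_eb_ej_e+o(1)\,\eta B\Big).$$

Add $(\rho/t)\sum_e\mu_ej_e^2=(\rho/t)\sum_eb_ej_e^2$ to both sides, integrate, and use (16). This gives

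$$\rho(T)v(T)+\int_{t_0}^T\frac\rho t\sum_e\mu_ej_e^2\,dt\le\rho(t_0)v(t_0)+I+o(1)\rho(T^+)B(T^+), \tag{20}$$

where $I:=\int_{t_0}^T(\rho/t)\sum_eb_ej_e(1+j_e)\,dt$. By (7), (9), and $h_e'\le1+\lambda_e-j_e$,

$$g_P'(1+j_i)\le(1+o(1))\,s_i'\,(1+\lambda_i-j_i)(1+j_i)\le(1+o(1))\,s_i'.$$

Lemma 1(d) and $\rho(s_i)\le\rho(t)$ now give

$$I\le(1+o(1))\int_{t_0}^{T^+}\sum_P\varphi_PU_P\,dt,\qquad U_P:=\frac{\rho(t)}t\sum_ij_i\omega_i\ge0. \tag{21}$$

*Step 3: The driver side.* Differentiating $\rho\Lambda_P$ and using (10) gives

$$(\rho\Lambda_P)'=U_P+\frac\rho t\Big(\sum_i(\eta\delta_i-\lambda_i\omega_i)+\eta R_P+tR_P'\Big).$$

By (14), (16), and (19), there is a number $\alpha=o(1)$, independent of $P$ and $t$, such that

$$U_P+\frac{\rho\eta}{t^2}a_P\le(\rho\Lambda_P)'+\alpha\frac{\rho\eta B}t.$$

Define

$$V_k:=(\rho\underline\Lambda_k)'+\alpha\frac{\rho\eta B}t-\frac{\rho\eta}{t^2}\underline a_k.$$

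For a.e. $t$, every $P\in\mathcal P_k$ with $g_P(t)=\bar g_k(t)$ has $(\rho\Lambda_P)'=(\rho\underline\Lambda_k)'$, and hence

$$0\le U_P+\frac{\rho\eta}{t^2}(a_P-\underline a_k)\le V_k.$$

At least one such route exists, so $V_k\ge0$. Multiply by $\varphi_P$, sum over routes using Lemma 1(c), and integrate. Using (16) and $\underline\Lambda_k(t_0)\ge0$, we get

$$\begin{aligned}\int_{t_0}^{T^+}\sum_P\varphi_PU_P\,dt&+\int_{t_0}^{T^+}\frac{\rho\eta}{t^2}\Big(A+\sum_k\sum_{P\in\mathcal P_k}\varphi_P(a_P-\underline a_k)\Big)dt\\&\le\rho(T^+)\Big(\sum_kr_k\underline\Lambda_k(T^+)+o(1)B(T^+)\Big).\end{aligned} \tag{22}$$

By (15), the right-hand side is at most $C\rho(T^+)B(T^+)$. The factor $1+o(1)$ in (21) therefore contributes only $o(1)\rho(T^+)B(T^+)$. Combining (20)–(22) proves (12). ∎

### F. Proof of Theorem 3

*Step 1: Contraction.* Let $(x,\mu)$ be feasible in (5) for the demand $(1+\varepsilon)r$. For every $\delta\ge0$,

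$$(1+\varepsilon)\sum_kr_k\min_{P\in\mathcal P_k}\sum_{e\in P}\delta_e\le\sum_Px_P\sum_{e\in P}\delta_e\le\sigma(\delta).$$

Consider a barrier with $B\ge N/t$ and $B(t_0)=N$. By the last display, (14), and (15),

$$\sum_kr_k\underline\Lambda_k(T^+)\le\Big(\frac1{1+\varepsilon}+\frac{C_1}N+o(1)\Big)B(T^+),$$

where $C_1$ does not depend on $N$. Since $\rho B$ is nondecreasing, Lemma 2 gives $\rho(t_0)v(t_0)\le(C_0/N)\rho(T^+)B(T^+)$. Drop the two integrals in (12), and use (17) and $B(T^+)\le B(T)$. We obtain

$$v(T)\le\Big(\frac1{1+\varepsilon}+\frac{C_0+C_1}N+o(1)\Big)B(T)\qquad\text{for all } T\ge t_0. \tag{23}$$

Fix $N\ge\max\{1,C_0\}$, and then $t_0$, so large that the factor in (23) is at most some $q<1$ and $\kappa(t)(t/N)^{\kappa(t)}\ge2$ for $t\ge t_0$.

*Step 2: Boundedness.* Let $B_*=N$ on $[1,t_0]$. Afterward, let $B_*$ solve $tB_*'=-\lambda(t,B_*)/2$ until it reaches zero, and let it stay there. It does reach zero in finite time. Indeed, with $u=4+\log t$ and $\vartheta=\kappa\log(1/B_*)$, the equation becomes

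$$\frac{d\vartheta}{du}=\frac{\exp(\vartheta)-\vartheta}{2u},$$

and all solutions of this equation blow up at a finite $u$.

For $\xi\in[0,N]$, set $B_\xi:=\max\{B_*,N/t,\xi\}$. This function is constant on $[1,t_0]$. For $t\ge t_0$, each of the three functions in the maximum satisfies the differential inequality in (11), so $B_\xi$ does as well. Thus $B_\xi$ is a barrier whenever $v\le B_\xi$.

By Lemma 2, $v\le B_N$. If $v\le B_\xi$, then (23) gives $v\le qB_\xi\le B_{q\xi}$ on $[t_0,\infty)$, while $v\le N=B_{q\xi}$ on $[1,t_0]$. Iterating gives $v\le B_0$. There is a time $t_1\ge t_0$, independent of the equilibrium and of the demand profile, after which $B_0=N/t$. Since $w_e\le\min\{t,t\delta_e\}$, the uniform bound $W$ follows.

*Step 3: The explicit bounds.* From now on we use the fixed barrier $B=B_0$. We have $t\delta=w+O(1/t)$, and $T^+-T$ is bounded by (7). Let $m:=\rho/t$. For $t\ge t_1$, the function $\eta=\kappa(t/N)^\kappa$ is smooth and increasing, with $2\le\eta\le\sqrt t$. Moreover, $m'=(\eta-1)m/t$. Consequently, on $[t_1,\infty)$,

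$$m\to\infty,\qquad m'/m\to0,\qquad m''\ge0,\qquad0<m'\le\rho\eta/t^2. \tag{24}$$

Define

$$X(T):=\frac1{m(T)}\int_{t_1}^Tm\sum_e\mu_ej_e^2\,dt,\qquad\bar x_P(T):=\frac1{m(T)}\int_{t_1}^Tm'\,d(F_P\circ g_P).$$

Apply (12) with a new starting time $t_0'\ge t_1$, and divide by $m(T^+)$. We use the following facts, where the error terms vanish on letting first $T\to\infty$ and then $t_0'\to\infty$.

- By (24), $m(T)/m(T^+)\to1$. Also, $\rho(T)v(T)\ge m(T)\sigma(w(T))$.
- By (14) and (15), $T^+\underline\Lambda_k(T^+)\le J_k(w(T^+))+o(1)$. In particular, the right-hand side is bounded.
- By Lemma 1(c) and (9), $\varphi_P\ge(1-o(1))(F_P\circ g_P)'$ on $[t_0',\infty)$.
- The boundary terms at $t_0'$ and the integrals over $[t_1,t_0']$ become negligible because $m\to\infty$.

Together with $\rho\eta/t^2\ge m'$, these facts give

$$\sigma(w(T))+X(T)+\sum_k\sum_{P\in\mathcal P_k}(a_P-\underline a_k)\bar x_P(T)\le\sum_kr_kJ_k(w(T^+))-A+o(1) \tag{25}$$

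as $T\to\infty$, uniformly over linked pairs, equilibria, and demand profiles.

Let $S<\infty$ be the limit superior, as $t\to\infty$, of the supremum of $\sigma(w(t))$ over all equilibria and demand profiles. By (25) and (6), $S\le(G_\varepsilon+S)/(1+\varepsilon)$. Hence $S\le G_\varepsilon/\varepsilon$, which is the first explicit bound.

A trip that starts at $T$ crosses all its stop lines during $[T,T^+]$, and $w_e'\ge-\kappa$ by (9). Thus (7) gives $\gamma_k(T)\le J_k(w(T^+))+o(1)$. The second explicit bound now follows from (6). ∎

### G. Proof of Theorem 4

Fix an equilibrium, and keep the notation of Step 3 in Appendix F. Here $o(1)$ refers to $T\to\infty$.

First, we show that $\bar x(T)$ is asymptotically feasible. If $Z$ is bounded and Lipschitz, integration by parts and (24) give

$$\Big|\int_{t_1}^Tm'\,dZ\Big|\le2m'(T)\sup|Z|=o(m(T)).$$

Since waiting times are bounded and $d=r$ eventually, this applies to

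$$Z=\sum_{P\in\mathcal P_k}F_P\circ g_P-r_kt\qquad\text{and}\qquad Z=\sum_{P\ni e}F_P\circ g_P-D_e-y_e.$$

By (1), $(D_e+y_e)'\le\mu_e$, and weighted averages of $\mu$ lie in $\mathcal M$. Hence $\bar x(T)$ is bounded and all its limit points are feasible for (5). In particular, $a\cdot\bar x(T)\ge\mathrm{OPT}(r)-o(1)$. Inequality (25) can now be written as

$$\big[\mathrm{OPT}(r)-\Phi(w(T^+))\big]+X(T)+\big[a\cdot\bar x(T)-\mathrm{OPT}(r)\big]\le\sigma(w(T^+))-\sigma(w(T))+o(1). \tag{26}$$

Each of the three terms on the left is at least $-o(1)$.

Second, we show that the right-hand side of (26) is at most $o(1)$. Fix an integer $n$, set $T_0=T$, and choose linked pairs $(T_i,T_{i+1})$ for $i<n$. By (24),

$$X(T_i)\ge X(T)\,m(T)/m(T_i)=(1-o(1))X(T).$$

When (26) is summed over these $n$ pairs, the right-hand side telescopes. Hence $n\limsup_TX(T)\le\sup_t\sigma(w(t))$. Since $n$ is arbitrary, $X(T)\to0$.

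By Lemma 1(b) and (10), $(tv)'\le v+\mu\cdot j$. Also $tv=\sigma(w)+o(1)$, and $T^+-T$ is bounded. The Cauchy–Schwarz inequality therefore gives

$$\sigma(w(T^+))-\sigma(w(T))\le\Big(\sigma(\mathbf 1)\,(T^+-T)\,\frac{m(T^+)}{m(T)}\,X(T^+)\Big)^{1/2}+o(1)=o(1).$$

It follows from (26) that $\Phi(w(T^+))\to\mathrm{OPT}(r)$ and $a\cdot\bar x(T)\to\mathrm{OPT}(r)$. Every large time is the second entry of a linked pair, $w$ is bounded, and $\Phi$ is continuous. Hence $\operatorname{dist}(w(t),\mathcal W^\star)\to0$.

Third, we pass from weighted averages to plain averages. Let

$$Q(t):=\sum_Pa_PF_P(g_P(t))-\mathrm{OPT}(r)\,t,\qquad Y(T):=\int_{t_1}^Tm'\,dQ.$$

We have just shown that $Y=o(m)$. Integration by parts gives

$$Q(T)-Q(t_1)=\frac{Y(T)}{m'(T)}+\int_{t_1}^T\frac{Ym''}{(m')^2}\,dt.$$

If $Y$ is replaced by $m$, the right-hand side equals $T$ plus a constant. Since $m''\ge0$, it follows that $Q(T)=o(T)$. Waiting times are bounded, so $a\cdot F(T)/T\to\mathrm{OPT}(r)$. By Section III-A, every limit point of $F(T)/T$ is feasible for (5), and it therefore belongs to $\mathcal X^\star$. ∎
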